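# Exact quasinormal gap and critical spin of the rotating Kalb–Ramond BTZ black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the slowest damping rate among all scalar quasinormal modes (QNMs) of the rotating Kalb–Ramond (KR) BTZ black hole. The radial equation is of Heun type, but a Laplace transform shows that its Dirichlet, Neumann and Robin frequencies are exactly the eigenvalues of a two-component harmonic oscillator. For Dirichlet and Neumann conditions, the gap over all overtones and azimuthal numbers $m$ is $(1\pm\nu)L^{-1}\sqrt{M(1-j/j_*)}$ for spins $j\le j_*$. Here $L$ is the effective AdS radius and $\nu$ is fixed by the scalar mass. For a positive KR parameter, the critical spin $j_*$ lies below both extremality and the Hawking–Reall bound. At $j_*$ the damping scales as $m^{-1/3}$. Above $j_*$ it is exponentially small in $m$, with an exponent that we give in closed form, and beyond the Hawking–Reall bound it turns into superradiant growth. We also obtain sharp bounds for Robin conditions.

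## I. Introduction

A perturbed black hole rings down through QNMs with complex frequencies $\omega$. The quantity that summarizes their stability is the gap
$$\gamma=\inf\,(-\operatorname{Im}\omega),$$
taken over all overtones and all azimuthal numbers. It cannot be read off from finitely many modes. In Schwarzschild–AdS, for example, every Dirichlet mode is damped, yet the gap vanishes [1,2].

For the BTZ black hole the Dirichlet and Neumann frequencies are known exactly [3], and the gap stays open up to extremality. Robin conditions can produce growing modes [4]. The axisymmetric mode is then the first to become unstable [5].

A background KR field breaks local Lorentz symmetry and deforms this geometry [6]. Xia, Long, Gong, Pan and Jing [7] reduced the scalar equation on the deformed black hole to Heun's equation. Having no analytic spectrum, they followed several $m=1$ modes numerically and found an instability only in the fundamental left-moving mode. Ding et al. [8] computed the associated scalar clouds. Bécar and Moncada [9] met the same radial equation in an aether model. For Neumann conditions they excluded growth below the Hawking–Reall bound, found an unstable overtone numerically above it, and expanded the cloud thresholds at large $m$. As far as we know, no positive lower bound on the damping has been obtained for a nonzero KR parameter.

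Here we find the gap exactly, together with a critical spin at which it closes. The main step is an identity: the Laplace transform of the ingoing Heun solution is the determinant of the decaying solutions of a $2\times2$ oscillator. The QNM problem thereby becomes a linear eigenvalue problem with a sharp energy inequality.

Several ideas come from earlier work. Integral transforms of radial equations were used for mode stability by Whiting [10]; see also [11]. For BTZ our identity is a product formula for Whittaker functions of Erdélyi's type [12]. A different link between matrix oscillators and Heun's equation is known for the non-commutative harmonic oscillator [13]. Fractional-power and exponentially small damping at large momentum are known for other AdS black holes [1,2,14], as is instability beyond the Hawking–Reall bound [15].

Section II sets up the perturbation problem. Section III derives the oscillator and the results on QNMs and superradiance, and Section IV concludes. Two appendices prove the large-$m$ limits.

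## II. Scalar perturbation of the rotating KR BTZ black hole

The metric of Ref. [6] is
$$ds^2=-A\,dt^2+\frac{d\tilde r^2}{A}+\tilde r^2\Big(d\varphi-\frac{j\,dt}{2\tilde r^2}\Big)^2,\qquad A=-M+\frac{\tilde r^2}{(1+\ell)\lambda^2}+\frac{j^2}{4(1+\ell)\tilde r^2},\tag{1}$$
with KR parameter $\ell>-1$. We assume throughout that $M>0$ and $0\le j<j_{\rm ext}=M\lambda(1+\ell)$. Put
$$L=\lambda\sqrt{1+\ell},\qquad J=j/L,\qquad \rho=\tilde r/L,\qquad w=L\omega .$$
Then
$$A=\frac{(\rho^2-\rho_+^2)(\rho^2-\rho_-^2)}{\rho^2},\qquad (\rho_+\pm\rho_-)^2=M\pm\frac{J}{\sqrt{1+\ell}},$$
and the horizon rotates with $L\Omega_H=J/(2\rho_+^2)$. We define the critical spin by
$$j_*=M\lambda\,\min\big(\sqrt{1+\ell},\,1+\ell\big).\tag{2}$$
For $\ell\le0$ it equals $j_{\rm ext}$. For $\ell>0$ it corresponds to $J=M$. In that case the Hawking–Reall bound $L\Omega_H\le1$ is saturated at $j_{\rm HR}=M\lambda(1+\ell)^{3/2}/(1+\ell/2)$, and $j_*<j_{\rm HR}<j_{\rm ext}$.

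For $\Phi=e^{-i\omega t+im\varphi}\phi(\rho)$, the equation $(\Box-\mu^2/\lambda^2)\Phi=0$ becomes
$$\frac1\rho(\rho A\phi')'+\Big[\frac{W^2}{A}-\frac{m^2}{\rho^2}-(\nu^2-1)\Big]\phi=0,\qquad W=w-\frac{mJ}{2\rho^2}.\tag{3}$$
We assume $\nu=\sqrt{1+(1+\ell)\mu^2}>0$. The symmetry $(m,\omega)\to(-m,-\bar\omega)$ lets us take $m\ge0$.

For $0<\nu<1$, the solutions behave at infinity as
$$\phi=c_-\rho^{\nu-1}\big[1+O(\rho^{-2})\big]+c_+\rho^{-\nu-1}\big[1+O(\rho^{-2})\big].$$
The Robin condition of Ref. [7] reads
$$c_+\sin\xi=(\rho_+^2-\rho_-^2)^\nu\,c_-\cos\xi,\qquad 0\le\xi<\pi .\tag{4}$$
The Dirichlet case is $\xi=0$ and the Neumann case is $\xi=\pi/2$. For $\nu\ge1$ we allow only the Dirichlet condition $c_-=\lim\rho^{1-\nu}\phi=0$. We write
$$\Delta=1+\nu\quad(\xi=0),\qquad \Delta=1-\nu\quad(\xi\ne0).$$

To impose the horizon condition, set $\phi=e^{i\chi}\psi$ with $\chi=-\int_\rho^\infty W\,d\rho/A$. Equation (3) becomes
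$$(\rho A\psi')'+i(\rho W\psi)'+i\rho W\psi'-\Big[\frac{m^2}{\rho}+(\nu^2-1)\rho\Big]\psi=0 .\tag{5}$$
Its ingoing solution is
$$\psi=\sum_{n\ge0}a_n\frac{(\rho-\rho_+)_+^{\alpha+n}}{\Gamma(\alpha+n+1)},\qquad a_0=1,\qquad \alpha=-\frac{2iW(\rho_+)}{A'(\rho_+)},\tag{6}$$
continued to all $\rho>\rho_+$ by Eq. (5). The Frobenius recursion makes each $a_n$ a polynomial in $w$.

We regard $\psi$ as a distribution supported in $[\rho_+,\infty)$. It is entire in $w$. It solves Eq. (5) across $\rho_+$ when $\operatorname{Re}\alpha>1$, hence for all $w$. It never vanishes, because at negative integer $\alpha$ its leading term is a delta function or one of its derivatives.

A QNM is a frequency at which the coefficients $c_\pm$ of this solution obey the boundary condition. This is the Wronskian condition of Ref. [7], with the poles of the Heun series removed by the usual gamma factor.

## III. Oscillator method and results

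### A. Reduction to a two-component oscillator

Let $\sigma_i$ be the Pauli matrices and $\mathsf K=i\sigma_2$. For functions $f=(f_1,f_2)$ of $x>0$, define
$$H_m=T+x\,\mathsf C+im\sigma_3,\qquad T=-x\partial_x^2-\Delta\,\partial_x,\qquad \mathsf C=M-J\sigma_3+Jq\,\sigma_1,\tag{7}$$
where $q^2=-\ell/(1+\ell)$. The matrix $\mathsf C$ is symmetric, with eigenvalues $(\rho_+\mp\rho_-)^2$. In the variable $\sqrt{2x}$, the operator $T+\Omega^2x$ is a radial harmonic oscillator with eigenvalues $\Omega(2n+\Delta)$.

We require $f$ to decay at infinity. For $\xi=0$ we require it to be regular at $x=0$. For $\xi\ne0$ we require
$$f=\mathbf a+\mathbf b\,x^\nu+O(x),\qquad \mathbf b=\eta\,\mathsf K\mathbf a,\qquad \eta^2=\big[4(\rho_+^2-\rho_-^2)\big]^\nu\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\cot\xi .\tag{8}$$
The signs of $q$ and $\eta$ are immaterial.

**Theorem 1.** *A frequency $\omega$ is a QNM with azimuthal number $m$ if and only if $E=iL\omega$ is an eigenvalue of $H_m$.*

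*Proof.* With $u=x^{\Delta/2}f$, the equation $H_mf=Ef$ becomes
$$u''=\mathsf Vu,\qquad \mathsf V=V_0+\vec V\cdot\vec\sigma,\qquad V_0=M-\frac Ex+\frac{\nu^2-1}{4x^2},\qquad \vec V=\vec c+\frac{im\,\vec n}{x}.$$
Here $\vec\sigma=(\sigma_1,\sigma_3)$, $\vec c=(Jq,-J)$ and $\vec n=(0,1)$, so that
$$\vec c\cdot\vec c=4\rho_+^2\rho_-^2,\qquad \vec c\cdot\vec n=-J,\qquad \vec n\cdot\vec n=1 .$$

We use Perron's theorem [16]. If the matrix of a linear system has a limit at infinity, each nonzero solution $Y$ has an exponent $\lim x^{-1}\log|Y|$. The solutions with exponent at most $\kappa$ form a space whose dimension is the number of limiting eigenvalues with real part at most $\kappa$.

The decaying solutions $u$ therefore form a plane. Choose a basis with exponents $-(\rho_+\mp\rho_-)$ as the columns of a matrix $U(x)$.

*Step 1: the determinant.* Put $d=\det U$, $G=U'\operatorname{adj}U$ and $e=\det U'$. The adjugate is linear on $2\times2$ matrices, so
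$$d'=\operatorname{tr}G,\qquad G'=d\,\mathsf V+e,\qquad e'=\operatorname{tr}(\mathsf V\operatorname{adj}G).\tag{9}$$
Since $G'$ is symmetric and $G$ decays, $G$ is symmetric. Thus (9) is a five-dimensional system, with limiting eigenvalues $0,\pm2\rho_-,\pm2\rho_+$. Its solutions with exponent $-2\rho_+$ span a line. The solution $(d,G,e)$ lies on this line. It is nonzero because its entries are the $2\times2$ minors of the rank-two matrix formed from $U$ and $U'$.

Write $G=d'/2+\vec G\cdot\vec\sigma$ and eliminate $e=d''/2-V_0d$. This gives
$$\tfrac12d'''-2V_0d'-V_0'd+2\vec V\cdot\vec G=0,\qquad \vec G\,'=d\,\vec V .$$
Set $d=xg$ and multiply the first equation by $x$. With $\partial=\partial_x$ and $\partial^{-1}=-\int_x^\infty$, we obtain
$$\Big[\tfrac12x\partial^3x-2Mx\partial x+E(x\partial+\partial x)-\tfrac12(\nu^2-1)\partial+2(x\vec c+im\vec n)\cdot\partial^{-1}(x\vec c+im\vec n)\Big]g=0 .\tag{10}$$

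*Step 2: the Laplace transform.* Take $g(x)=\int e^{-2\rho x}\psi(\rho)\,d\rho$, with $\psi$ from Eq. (6). Under this transform, $x$ acts as $\frac12\partial_\rho$ and $\partial$ acts as $-2\rho$. The operator in (10) becomes
$$-\partial_\rho\Big(\rho^3-M\rho+\frac{\rho_+^2\rho_-^2}{\rho}\Big)\partial_\rho-\Big\{\partial_\rho,\;E\rho-\frac{imJ}{2\rho}\Big\}+(\nu^2-1)\rho+\frac{m^2}{\rho},$$
where the braces denote an anticommutator. For $E=iw$ this is minus the operator in Eq. (5).

Hence $g$ generates a solution of (9). It is nonzero because $\psi\ne0$, and the support of $\psi$ forces its exponent to be $-2\rho_+$. By Step 1,
$$\det U(x)=N\,x\int e^{-2\rho x}\psi(\rho)\,d\rho,\qquad N\ne0 .\tag{11}$$

*Step 3: the boundary data.* Let $\mathsf a=\lim_{x\to0}x^{(\nu-1)/2}U$. Since $\rho^{1-\nu}\psi\to c_-$, Eq. (11) gives
$$\det\mathsf a=N\,2^{-\nu}\Gamma(\nu)\,c_- .$$
A Dirichlet eigenfunction exists exactly when $\det\mathsf a=0$. This settles $\xi=0$.

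For $0<\nu<1$, the Frobenius expansion is
$$U=x^{\frac{1-\nu}2}\Big[\mathsf a+\frac{x(im\sigma_3-E)}{1-\nu}\,\mathsf a+O(x^2)\Big]+x^{\frac{1+\nu}2}\big[\mathsf b+O(x)\big].$$
Also $\psi=c_-\rho^{\nu-1}(1+E/\rho)+c_+\rho^{-\nu-1}+O(\rho^{\nu-3}+\rho^{-\nu-2})$. It follows that
$$\frac dx=\det\mathsf a\;x^{-\nu}\Big(1-\frac{2Ex}{1-\nu}\Big)+\text{const}+\det\mathsf b\;x^\nu+O(x),$$
$$g=c_-\Gamma(\nu)(2x)^{-\nu}\Big(1-\frac{2Ex}{1-\nu}\Big)+\text{const}+c_+\Gamma(-\nu)(2x)^\nu+O(x).$$
The first terms cancel completely in (11), even at $\nu=1/2$. Therefore $\det\mathsf b=N\,2^\nu\Gamma(-\nu)c_+$.

The constant matrix $U^TU'-U'^TU$ vanishes at infinity, so $\mathsf a^T\mathsf b$ is symmetric. The cross term $-\eta\operatorname{tr}(\mathsf K^{-1}\mathsf a^T\mathsf b)$ in the next determinant is then zero:
$$\det(\mathsf b-\eta\mathsf K\mathsf a)=\det\mathsf b+\eta^2\det\mathsf a=N\,2^\nu\Gamma(-\nu)\big[c_+-(\rho_+^2-\rho_-^2)^\nu c_-\cot\xi\big].$$
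The left side vanishes exactly at eigenvalues of $H_m$, and the right side exactly at QNMs. ∎

We now record the quadratic form of $H_m$. Put
$$\|f\|^2=\int_0^\infty x^{\Delta-1}|f|^2dx,\qquad t[f]=\int_0^\infty x^\Delta|f'|^2dx .$$
The space $\mathcal V$ with squared norm $t[f]+\|x^{1/2}f\|^2$ is the form domain of $T+x$, so its embedding in the Hilbert space is compact. Integration by parts gives
$$\langle f,H_mf\rangle=t[f]+\langle f,x\mathsf Cf\rangle+im\langle f,\sigma_3f\rangle+\nu\eta\,f(0)^\dagger\mathsf Kf(0),\tag{12}$$
where the last term is absent for $\xi=0$. It also gives
$$t[f]+\Omega^2\|x^{1/2}f\|^2-\Delta\Omega\|f\|^2=\int_0^\infty x^\Delta|f'+\Omega f|^2dx\ge0 .\tag{13}$$
For $\Delta=1-\nu$, the boundary value obeys
$$|f(0)|\le C\,t[f]^{(1-\nu)/2}\|f\|^\nu .\tag{14}$$
To see this, average $|f(0)|\le|f(x)|+Cx^{\nu/2}t[f]^{1/2}$ over $(0,\delta)$ with weight $x^{-\nu}$, and optimize in $\delta$.

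A constant rotation $e^{\theta\mathsf K}$, real for $\ell\le0$ and complex for $\ell>0$, preserves (8) and diagonalizes $\mathsf C$. It brings $H_m$ to the form
$$\begin{pmatrix}T+(\rho_+-\rho_-)^2x+im\sqrt{1+\ell}&im\sqrt{-\ell}\\ im\sqrt{-\ell}&T+(\rho_++\rho_-)^2x-im\sqrt{1+\ell}\end{pmatrix}.\tag{15}$$
By (14), this is a sectorial operator with compact resolvent. For Dirichlet or Neumann conditions and $\ell=0$, it decouples into the two BTZ towers.

### B. Quasinormal modes

Our main result is the following.

**Theorem 2.** *Let $j\le j_*$ and $0\le\xi\le\pi/2$. Then*
$$\boxed{\;\gamma\ \ge\ \frac{\Delta}{L}\sqrt{M\Big(1-\frac{j}{j_*}\Big)}\;}\tag{16}$$
*Equality holds for Dirichlet and Neumann conditions for every $\ell$. For $\ell\ge0$ it holds for every $0\le\xi\le\pi/2$. If $j>j_*$, then $\gamma\le0$ for every $\xi$.*

*Proof.* Put $\Omega_\pm=\sqrt{M(1\pm j/j_*)}$. For $\ell\le0$, the matrix $\mathsf C$ is real, with eigenvalues $M\mp J/\sqrt{1+\ell}$. For $\ell\ge0$, its off-diagonal part is anti-Hermitian, and its Hermitian part is $\operatorname{diag}(M-J,M+J)$. In both cases the Hermitian part has eigenvalues $\Omega_\mp^2$.

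For $\xi\le\pi/2$, the number $\eta$ is real, so the last two terms of (12) are imaginary. An eigenfunction therefore satisfies
$$\operatorname{Re}E\,\|f\|^2\ge t[f]+\Omega_-^2\|x^{1/2}f\|^2\ge\Delta\Omega_-\|f\|^2 .$$
Since $\operatorname{Re}E=-L\operatorname{Im}\omega$, this proves (16).

For $\ell\le0$ and $\xi\in\{0,\pi/2\}$, Eq. (15) with $m=0$ has the eigenvalue $\Delta\Omega_-$, so equality holds. The remaining assertions follow from Theorem 3 with $n=0$. ∎

For the next statement, let $0<e_0<e_1<\cdots$ be the eigenvalues of the scalar operator $T+x^2$, a radial quartic oscillator, with eigenfunctions regular at $x=0$. They depend only on $\Delta$.

**Theorem 3.** *Fix $n\ge0$. As $m\to\infty$ there are QNMs with the following behavior.*

*(a) If $j<j_*$ and $\xi\le\pi/2$, then*
$$L\omega=m-i(2n+\Delta)\sqrt{M-J}+o(1).$$

*(b) If $j=j_*$ and $\xi\le\pi/2$, then*
$$L\omega=m+e^{-i\pi/3}\Big[\frac{\ell M^2}{2(1+\ell)\,m}\Big]^{1/3}\big(e_n+o(1)\big).$$
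*For Dirichlet and Neumann conditions and large $m$, the $n=0$ mode is the least damped QNM with that $m$.*

*(c) If $j>j_*$, then for every $\xi$*
$$L\omega=m+(2n+\Delta)\sqrt{J-M}+o(1),\qquad |\operatorname{Im}\omega|=e^{-2mS+o(m)},$$
*where*
$$S=\frac{\sqrt{J-M}}{\rho_+^2-\rho_-^2}\big(\vartheta_-\cot\vartheta_--\vartheta_+\cot\vartheta_+\big),\qquad \vartheta_\pm=\arcsin\frac{\rho_\pm}{\rho_b},\qquad \rho_b^2=\frac{\ell J^2}{4(1+\ell)(J-M)} .\tag{17}$$
*These modes are damped for $j\le j_{\rm HR}$ and grow for $j>j_{\rm HR}$.*

Parts (a) and (b) are proved in Appendix A, and part (c) in Appendix B.

For Dirichlet and Neumann conditions, the gap is thus set by the axisymmetric mode when $\ell<0$ and by the limit $m\to\infty$ when $\ell>0$. This is why Eq. (16) has a kink at $\ell=0$ when $j>0$.

As an example, take the parameters $M=34$, $j=30$, $\lambda=1$ and $\mu^2=-0.65$ of Ref. [7]. Equation (16) gives Dirichlet gaps $2.86$, $3.18$ and $3.27$ for $\ell=-0.03$, $0$ and $0.03$. For $\ell=0.03$ the gap closes at $j_*\simeq34.51$, whereas $j_{\rm HR}\simeq35.016$ and $j_{\rm ext}=35.02$.

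The oscillator also locates every overtone.

**Theorem 4.** *Impose Dirichlet or Neumann conditions, and let $\ell>-1/2$ and $m\ge1$. Every QNM lies within the distance*
$$\delta_m=\frac mL\Big(\sqrt{1+\ell}-\sqrt{1+\ell-|\ell|}\Big)$$
*of one of the frequencies*
$$\omega_n^{\rm L,R}=\pm\frac m\lambda-\frac iL(\rho_+\mp\rho_-)(2n+\Delta),\qquad n\ge0 .$$
*If $L\delta_m<\rho_+-\rho_-$, each of these discs contains exactly one QNM.*

*Proof.* The diagonal entries of (15) are normal operators. Let $d_1,d_2$ be the distances from $E$ to their spectra. An eigenfunction obeys
$$d_1\|f_1\|\le m\sqrt{|\ell|}\,\|f_2\|,\qquad d_2\|f_2\|\le m\sqrt{|\ell|}\,\|f_1\|,$$
so $d_1d_2\le|\ell|m^2$. Also $d_1+d_2\ge2m\sqrt{1+\ell}$. These two inequalities give $\min(d_1,d_2)\le L\delta_m$.

The same bound holds when the off-diagonal entries are multiplied by any $\tau\in[0,1]$. If $L\delta_m<\rho_+-\rho_-$, the discs are disjoint. The spectral projection of each disc is then continuous in $\tau$ and has rank one at $\tau=0$. ∎

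In the example above, with $m=1$ and $\ell=0.03$, this fixes all frequencies to within $0.015$.

### C. Instability and superradiance

Robin angles $\xi>\pi/2$ can destabilize the black hole even at small spin. Put
$$\mathcal G(y)=\frac{\Gamma\big(\frac{1+\nu}2-y\big)}{\Gamma\big(\frac{1-\nu}2-y\big)} .$$

**Theorem 5.** *Let $j<j_*$ and $\pi/2<\xi<\pi$. The equation*
$$\mathcal G\Big(\frac{E}{2\Omega_-}\Big)\,\mathcal G\Big(\frac{E}{2\Omega_+}\Big)=-\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\Big(\frac{\rho_+^2-\rho_-^2}{\Omega_+\Omega_-}\Big)^{\nu}\cot\xi\tag{18}$$
*has a unique root $E_*<(1-\nu)\Omega_-$. Every QNM satisfies $\operatorname{Im}\omega\le-E_*/L$. For $\ell\le0$ an axisymmetric mode attains this bound, so $\gamma=E_*/L$.*

*Proof.* Now $\eta\mathsf K$ is Hermitian. Up to a real rotation, the real part of (12) is the form of the self-adjoint operator
$$H^0=T+x\operatorname{diag}(\Omega_-^2,\Omega_+^2)$$
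with the condition (8). Hence $\operatorname{Re}E$ is at least the lowest eigenvalue of $H^0$. For $\ell\le0$, the operator $H^0$ is $H_0$ itself up to that rotation.

The decaying solution of $(T+\Omega^2x)f=Ef$ is $e^{-\Omega x}$ times Tricomi's function with parameters $\frac{1-\nu}2-\frac E{2\Omega}$ and $1-\nu$, and argument $2\Omega x$. Its boundary coefficients satisfy
$$\frac ba=-(2\Omega)^\nu\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\,\mathcal G\Big(\frac E{2\Omega}\Big).$$
Condition (8) requires $b_1b_2/(a_1a_2)=-\eta^2$, which is Eq. (18). The digamma function is increasing, so the left side of (18) decreases strictly from $+\infty$ to $0$ on $E<(1-\nu)\Omega_-$. Its unique root there is the lowest eigenvalue. ∎

For $\ell\le0$ we have $\Omega_+\Omega_-=\rho_+^2-\rho_-^2$. The gap is then positive exactly when
$$-\cot\xi<\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\,\mathcal G(0)^2 .$$
Beyond this threshold, $-E_*/L$ is the largest growth rate over all $m$. This extends the dominance of the axisymmetric mode [5] to $\ell<0$ and to growth rates. For $\ell=0$ and $\mu^2=-0.65$, the threshold is $\xi\simeq0.552\pi$, below the $m=1$ value $0.5635\pi$ of Ref. [7].

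The growing modes of Theorem 3(c) have a different origin. The energy flux into the horizon is proportional to $|\omega|^2-m\Omega_H\operatorname{Re}\omega$ [4,7]. For those modes it equals
$$\frac{m^2}{L^2}\big[1-L\Omega_H+o(1)\big]<0 ,$$
so they are superradiant. They exist for every $n$ and every boundary condition, including the Dirichlet one.

## IV. Conclusion

The scalar QNMs of the rotating KR BTZ black hole are the eigenvalues of the oscillator (7). This gives the exact gap (16) and reveals a transition that the BTZ black hole does not have. For $\ell>0$, the gap closes at $j_*=M\lambda\sqrt{1+\ell}$, before the Hawking–Reall bound is reached. As the spin crosses $j_*$, the damping at large $m$ changes from a constant to $m^{-1/3}$ and then to $e^{-2mS}$.

In two Robin sectors we have only bounds on the gap: $\ell<0$ with $0<\xi<\pi/2$, and $\ell>0$ with $\xi>\pi/2$. Our statements concern mode frequencies. The corresponding decay laws for general initial data remain to be proved.

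## Appendix A: Proof of Theorem 3(a) and (b)

We use the following criterion. Suppose that $R$ is compact, and that $R_mh_m\to Rh$ in norm whenever $h_m\rightharpoonup h$ weakly, also along subsequences. Then $\|R_m-R\|\to0$, as one sees by choosing unit vectors that nearly attain this norm. The nonzero eigenvalues therefore converge, with multiplicity [17].

Below, $h=h_m$ is a weakly convergent sequence, and $C$ denotes constants independent of $m$. Boundary terms are absent for $\xi=0$.

**Part (a).** Let $(H_m-im)f=h$. Since $\Omega_->0$, the real part of (12) bounds $f$ in $\mathcal V^2$. The imaginary part then gives $2m\|f_2\|^2\le C$. Thus $f_2\to0$ in norm and weakly in $\mathcal V$, and $f_2(0)\to0$ by (14).

In the weak form of the first equation, every limit point of $f_1$ solves $[T+(M-J)x]f_1=h_1$, with no boundary term. The compact embedding gives convergence in norm. Hence $(H_m-im)^{-1}$ converges in norm to $[T+(M-J)x]^{-1}\oplus0$, which proves (a).

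**Part (b).** Here $J=M$ and $Jq=i\beta$, with $\beta=M\sqrt{\ell/(1+\ell)}$. Replace $x$ by $m^{1/3}x$, and put $\epsilon=m^{-2/3}$ and $\tau=\nu\eta\,\epsilon^{-\nu/2}$.

Write $t_1(p,f)=\int x^\Delta\bar p'f'dx+\langle p,f\rangle$. The weak form of $[m^{1/3}(H_m-im)+1]f=h$ is
$$t_1(p,f_1)+\frac{i\beta}{\epsilon}\langle p,xf_2\rangle+\tau\bar p(0)f_2(0)=\langle p,h_1\rangle,\tag{A1}$$
$$t_1(p,f_2)+\frac1\epsilon\langle p,x(i\beta f_1+2Mf_2)\rangle-\frac{2i}{\epsilon^2}\langle p,f_2\rangle-\tau\bar p(0)f_1(0)=\langle p,h_2\rangle .\tag{A2}$$
Take $p=f_1$ in (A1) and $p=f_2$ in (A2). The real part of the sum and the imaginary part of the difference give
$$t_1(f_1,f_1)+t_1(f_2,f_2)+\frac{2M}\epsilon\|x^{1/2}f_2\|^2\le\|h\|^2,\qquad \frac{2}{\epsilon^2}\|f_2\|^2\le\|h\|^2 .$$
The resolvent of $H_m$ is compact, so the first bound also shows that the inverse exists. By (14), $|f_1(0)|\le C$ and $|\tau f_2(0)|\le C\epsilon^{\nu/2}$.

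Next take $p=f_1$ in (A2) and multiply by $\epsilon$. This yields
$$\beta\|x^{1/2}f_1\|^2\le C+C\epsilon^{1/2}\|x^{1/2}f_1\| ,$$
so $f_1$ is bounded in $\mathcal V$. Along a subsequence, $f_1$ converges in norm and $f_2/\epsilon$ converges weakly to some $v$.

Test with $p$ of bounded support. Equation (A2) times $\epsilon$ gives $v=\beta xf_1/2$, so $\|xf_1\|<\infty$ in the limit. Equation (A1) then gives
$$\Big(T+\frac i2\beta^2x^2+1\Big)f_1=h_1 .$$
This equation has a unique solution with $t[f_1]+\|xf_1\|^2<\infty$, so the resolvents converge in norm.

By scaling, $T+\mathsf g x^2$ has eigenvalues $\mathsf g^{1/3}e_n$ for $\mathsf g>0$. By analytic continuation in $\mathsf g$ [17], the same holds for $|\arg\mathsf g|<\pi$. Therefore
$$m^{1/3}(E-im)\to e^{i\pi/6}(\beta^2/2)^{1/3}e_n ,$$
which is the formula in (b).

It remains to exclude other weakly damped modes for Dirichlet and Neumann conditions. Return to the unscaled variable, and let $\operatorname{Re}E\le Cm^{-1/3}$. Equations (12) and (13) give $\Delta\sqrt{2M}\,\|f_2\|^2\le\operatorname{Re}E\,\|f\|^2$, so $\|f_2\|<\|f_1\|$ for large $m$. Since $\sigma_3\mathsf C$ is Hermitian, pairing the eigenvalue equation with $\sigma_3f$ gives
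$$m\|f\|^2=\operatorname{Im}E\,\big(\|f_1\|^2-\|f_2\|^2\big).$$
Hence $\operatorname{Im}E\ge m$.

The eigenfunction is entire in $x$. The leading exponents $\pm(\rho_+\pm\rho_-)$ are real and distinct, so it decays along every ray $|\arg x|<\pi/2$ [18]. The function $\tilde f(x)=f(e^{-i\pi/4}x)$ obeys
$$\big[iT+x\mathsf C-ime^{i\pi/4}(1-\sigma_3)\big]\tilde f=e^{i\pi/4}(E-im)\tilde f .$$
The form on the left has nonnegative real part, so $\operatorname{Im}E-m\le\operatorname{Re}E$. Thus $m^{1/3}(E-im)$ is bounded, and $E$ is one of the eigenvalues already found. ∎

## Appendix B: Proof of Theorem 3(c)

Put $w=m+\zeta$, $s=\int_\rho^\infty d\rho/A$ and $F=\rho^{1/2}\phi$. Primes now denote $\partial_s$, dots denote $\partial_\zeta$, and $\zeta$ stays bounded. Equation (3) becomes $F''+QF=0$, with
$$Q=m^2Q_0+2m\zeta\Big(1-\frac J{2\rho^2}\Big)+\zeta^2-\mathcal U,\qquad Q_0=-\frac{(J-M)(\rho^2-\rho_b^2)}{\rho^4}.$$
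The function $\mathcal U$ is independent of $m$ and $\zeta$. It equals $(\nu^2-\frac14)s^{-2}+O(1)$ near $s=0$ and decays exponentially at infinity.

At the horizon $Q_0=(1-L\Omega_H)^2$, so $\rho_b\ge\rho_+$. Thus $Q_0<0$ precisely on an interval $(0,s_b)$, with $s_b=\infty$ when $j=j_{\rm HR}$. Partial fractions show that
$$\int_0^{s_b}\sqrt{-Q_0}\,ds=\int_{\rho_b}^\infty\frac{\sqrt{(J-M)(\rho^2-\rho_b^2)}}{(\rho^2-\rho_+^2)(\rho^2-\rho_-^2)}\,d\rho=S .$$
Fix $0<\delta<S/3$, and choose $s_1<s_b$ with $\int_0^{s_1}\sqrt{-Q_0}\,ds=S-\delta$.

**Step 1: a growth estimate.** On a fixed compact interval in $(0,\infty)$, the quantity $|F|+|F'|$ changes by at most the factor
$$\exp\Big[m\int\sqrt{\max(-Q_0,0)}\,ds+o(m)\Big].\tag{B1}$$
Indeed, put $P=|Q_0|+\kappa^2$ and $\mathcal E=|F'|^2+m^2P|F|^2$. Then
$$|\mathcal E'|\le\big[2m\sqrt{\max(-Q_0,0)}+m\kappa+O_\kappa(1)\big]\mathcal E ,$$
and $\kappa>0$ is arbitrary.

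**Step 2: the horizon solution.** Let $k=m(1-L\Omega_H)+\zeta$ and $\varkappa=(dA/d\rho)(\rho_+)$. For large $s$ we have $|Q-k^2|\le Cm^2e^{-\varkappa s}$. The ingoing solution $F_h=e^{iks}Z$ satisfies
$$Z(s)=1+\int_s^\infty\frac{e^{2ik(s'-s)}-1}{2ik}\,(k^2-Q)\,Z(s')\,ds' .$$
For $|\operatorname{Im}\zeta|\le\varkappa/4$, the $l$th term of the iteration is bounded by $(Cm^2e^{-\varkappa s})^l/(l!)^2$. Hence $|Z|\le\exp(Cme^{-\varkappa s/2})$, and $Z'$ obeys the same bound up to a power of $m$.

Start at an arbitrarily large fixed $s$ and apply (B1). At $s_1$ we get
$$|F_h|+|F_h'|\le e^{m\delta+o(m)} .$$
For real $\zeta$ we have $\operatorname{Im}(\bar F_hF_h')=k$. So $|F_h(s_1)|\ge e^{-m\delta+o(m)}$ whenever $k$ is bounded away from zero.

**Step 3: the boundary solution.** Let $F_b$ satisfy the boundary condition, normalized by $F_b\sim y^{\Delta-1/2}$, where $y=\sqrt m\,s$. Put $\Omega=\sqrt{J-M}$. In the variable $y$, the Robin admixture is $O(m^{-\nu})$. On compact $y$-intervals, $F_b$ and its derivative converge to those of
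$$y^{\Delta-1/2}e^{-\Omega y^2/2}\,{}_1F_1\Big(\frac\Delta2-\frac\zeta{2\Omega};\Delta;\Omega y^2\Big).$$
For real $\zeta$ just above and just below $(2n+\Delta)\Omega$, this function grows with opposite signs.

On $(0,s_1]$ we have $Q\le-cm^2s^2+C(m+s^{-2})$ with $c>0$. So $Q<0$ on $[Y/\sqrt m,s_1]$ for large fixed $Y$, and the two signs persist up to $s_1$. Hence there is a real $\zeta_*\to(2n+\Delta)\Omega$ with $F_b(s_1,\zeta_*)=0$. At $\zeta_*$, the number $k$ is bounded away from zero. It is positive for $j\le j_{\rm HR}$ and negative for $j>j_{\rm HR}$.

Between $m^{-1/2}$ and a small fixed $s_0$ we have $|Q|\le Cm^2s_0^2$, which costs a factor at most $e^{Cms_0^2+o(m)}$. Combining this with (B1), and letting $s_0\to0$, gives for complex $\zeta$
$$e^{-m(S-\delta)+o(m)}\le|F_b(s_1)|+|F_b'(s_1)|\le e^{m(S-\delta)+o(m)} .$$

At $\zeta_*$, the function $|F_b|$ is convex and decreasing on $[Y/\sqrt m,s_1]$. On a subinterval of length $l$ where $Q\le-\kappa^2$, it falls by at least the factor $\cosh\kappa l$. Using fine partitions, we find for each fixed $s<s_1$
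$$|F_b(s)|\le\exp\Big[-m\int_0^s\sqrt{-Q_0}+o(m)\Big].$$
Convexity and the lower bound above now show that $B=F_b'(s_1,\zeta_*)$ satisfies
$$|B|=e^{-m(S-\delta)+o(m)} .$$
Differentiating the equation in $\zeta$ gives
$$\dot F_b(s_1)\,B=I,\qquad I=\int_0^{s_1}2WF_b^2\,ds .$$
Here $I\ge c\sqrt m$, because $W\ge m/2$ near $s=0$ and $F_b$ is exponentially small away from $s=0$.

**Step 4: the zero.** The QNMs near $\zeta_*$ are the zeros of $\mathcal W=F_bF_h'-F_b'F_h$. On a fixed small disc around $\zeta_*$, Steps 2 and 3 give
$$|\mathcal W|\le e^{mS+o(m)},\qquad |\mathcal W(\zeta_*)|=|BF_h|\ge e^{-mS+o(m)} .\tag{B2}$$
At $\zeta_*$,
$$\operatorname{Im}\frac{\dot{\mathcal W}}{\mathcal W}=-\frac{Ik}{B^2|F_h|^2}+\operatorname{Im}\frac{\dot F_h}{F_h}.$$
By Cauchy's estimate the last term is at most $e^{2m\delta+o(m)}$. The first term has modulus at least $e^{2m(S-2\delta)+o(m)}$, so it dominates.

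We apply a standard lemma [19]. If $|\mathcal W/\mathcal W(\zeta_*)|\le e^{Cm}$ on a disc of fixed radius, then
$$\frac{\dot{\mathcal W}}{\mathcal W}(\zeta_*)=\sum_l\frac1{\zeta_*-\zeta_l}+O(m),$$
where the sum runs over the zeros in the concentric disc of half the radius. By Jensen's formula there are $O(m)$ of them. Some zero therefore satisfies
$$-\operatorname{sgn}(k)\,\frac{\operatorname{Im}\zeta_l}{|\zeta_l-\zeta_*|^2}\ge e^{2m(S-2\delta)+o(m)} .\tag{B3}$$
This fixes the sign of $\operatorname{Im}\zeta_l$ and gives $|\zeta_l-\zeta_*|\le e^{-2m(S-2\delta)+o(m)}$.

Conversely, (B2) and Cauchy's estimate give $|\zeta_l-\zeta_*|\ge e^{-2mS+o(m)}$. Inserting this in (B3) yields $|\operatorname{Im}\zeta_l|\ge e^{-2m(S+2\delta)+o(m)}$. Letting $\delta\to0$ sufficiently slowly as $m\to\infty$ proves (c). ∎
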